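\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tL}{\widetilde{L}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{e}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newcommand{\done}{\hfill$\Box$\medskip}

\begin{document}

\title{An elementary proof of the nondynamical r-matrix structure
for the elliptic $A_{n-1}$ Calogero-Moser model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hou and Yang showed that, for every $n\ge2$, an explicit conjugate of
Krichever's Lax operator has a linear Poisson bracket governed by the
elliptic $Z_n$-symmetric r-matrix. We give a short and self-contained proof.
Liouville's theorem reduces the statement to the bracket of a single residue,
and this residue is bilinear in canonical variables built from the theta
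function that vanishes at the particles.
\end{abstract}

\section{Introduction}

The elliptic Calogero-Moser (CM) model describes $n$ particles whose pair
potential is the Weierstrass function. It is completely integrable, and the
rational, trigonometric and hyperbolic models are its limits \cite{OP}. Its
Lax operator $L(u)$ is due to Krichever \cite{Kr}. The r-matrix of $L(u)$,
computed by Sklyanin \cite{Sk} and by Braden and Suzuki \cite{BS}, depends on
the positions of the particles. Hou and Yang \cite[Proposition 4]{HY} showed
that an explicit gauge transformation removes this dependence: the r-matrix of
$\tL=gLg^{-1}$ is Belavin's $Z_n$-symmetric one \cite{Be}.

We know of two routes to this theorem. The first is quantum. Ref.~\cite{HY}
takes a limit of the $RLL$ relation for the difference L-operator studied by
Hasegawa \cite{Ha}, which rests on the vertex-face correspondence \cite{JMO}.
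The limit is then identified with $\tL$ by a determinant formula for theta
functions and a shift of the momenta. One can also take the limit of the
vertex-face relation itself and compare with the dynamical r-matrix
\cite[Appendix B]{Zo}. The second route is geometric. Levin, Olshanetsky and
Zotov \cite{LOZ} obtain the CM model and the elliptic top by
infinite-dimensional Hamiltonian reduction, and interpret $g$ as a symplectic
Hecke correspondence between them. One then uses the r-matrix structure of
the top. An elementary analysis was given by Feh\'er and Pusztai \cite{FP},
but for the degenerate potentials only.

The proof below uses no quantum object, no reduction and no dynamical
r-matrix. It also needs no Yang-Baxter equation and no addition or determinant
formula. Of the theta functions we use only their series, periods, parity and
zeros. The idea is that the whole bracket is fixed by the residue $S$ of
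$\tL(u)$ at $u=0$. Up to a scalar matrix, $S_{ab}=\alpha_a\psi_b$, where the
$\psi_b$ are the coefficients of the theta function vanishing at the
particles. Differentiating this function with respect to its zeros shows that
$\sum\alpha_a\,d\psi_a$ is essentially the canonical one-form. The bracket of
$S$ can then be read off.

Several ingredients have earlier sources. The periodicity of $\tL$, and the
reason why its pole is simple, are in Ref.~\cite{LOZ}. The passage from a
Lie-Poisson residue to an r-matrix bracket is standard and is usually made
with the classical Yang-Baxter equation \cite{FT}. The closest antecedent of
our argument is the rational case treated by Aminov, Arthamonov, Smirnov and
Zotov \cite{AASZ}. There $S$ is factorized in the same way, with elementary
symmetric functions as the $\psi_b$, and the brackets of the factors are
stated as the result of a direct check. Ref.~\cite{KZ} treats the
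trigonometric case. In the elliptic case the rank one form of the residue and
its bracket are recorded in Ref.~\cite{VZ} in connection with the exchange
relations, and Ref.~\cite{AZ} gives a field version. Coordinates closely
related to the $\psi_b$ appear for the quantum Hamiltonian in Ref.~\cite{MS}.
Our contribution is the direct derivation of the elliptic bracket of $S$
(Lemma 3), and the short proof that results from it.

Section 2 gives a general criterion for a linear r-matrix bracket. Section 3
introduces the theta functions and checks the conditions on the r-matrix.
Section 4 recalls the CM model, section 5 states the theorem, and section 6
contains some comments. The conditions on $\tL$ are checked in the Appendix.

\section{Twisted periodicity and the classical r-matrix}

Fix $n\ge2$ and $\tau$ with $\operatorname{Im}\tau>0$. Put
$\Gamma=\mathbb Z+\tau\mathbb Z$ and $\omega=e^{2\pi\ii/n}$. Matrix indices
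are taken mod $n$, the $e_{ab}$ are the matrix units, and
$P=\sum e_{ab}\otimes e_{ba}$. As usual $X_1=X\otimes1$, $X_2=1\otimes X$ and
$\{X_1,Y_2\}=\sum\{X_{ab},Y_{cd}\}\,e_{ab}\otimes e_{cd}$. The partial traces
are $\tr_1$ and $\tr_2$.

Let $G_{ab}=\omega^a\delta_{ab}$ and $K_{ab}=\delta_{a+1,b}$. We call a
meromorphic matrix $X(u)$ \emph{twisted periodic} if
$X(u+1)=G^{-1}X(u)G$ and $X(u+\tau)=K^{-1}X(u)K$, that is,
\begin{equation}\label{tw}
X_{ab}(u+1)=\omega^{b-a}X_{ab}(u),\qquad X_{ab}(u+\tau)=X_{a-1,b-1}(u).
\end{equation}

\head{Proposition 1.} An entire, traceless, twisted periodic matrix is zero.

\head{Proof:} Its entries have periods $n$ and $n\tau$, so they are constant
by Liouville's theorem. By Eq.~\eqref{tw} the off-diagonal entries vanish and
the diagonal ones are equal. Their sum is zero.\done

The definition and Proposition 1 apply to either space of a tensor product:
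one expands in a basis of the other space.

\head{Proposition 2.} Let $r_{12}(u)$ be a numerical meromorphic tensor with
the following properties.
\begin{itemize}
\item[(r1)] Modulo multiples of $1\otimes1$, the tensor $r_{12}(u-v)$ is
twisted periodic in $u$ in the first space and in $v$ in the second space.
\item[(r2)] Its poles are simple and lie in $\Gamma$. Its residue at $0$ is
$P$ modulo multiples of $1\otimes1$.
\item[(r3)] $\tr_1r_{12}(u)$ and $\tr_2r_{12}(u)$ are scalar matrices.
\end{itemize}
Let $\cL(u)$ be a twisted periodic matrix function on a phase space,
holomorphic in all variables except for at most simple poles at $u\in\Gamma$.
Suppose that $\{\tr\cL(u),\cL(v)\}=0$, and that the residue $S$ of $\cL$ at
$0$ satisfies
\begin{equation}\label{SS}
\{S_1,S_2\}=[S_1,P],\qquad\text{i.e.}\qquad
\{S_{ab},S_{cd}\}=\delta_{bc}S_{ad}-\delta_{ad}S_{cb}.
\end{equation}
Then $\{\cL_1(u),\cL_2(v)\}=[r_{12}(u-v),\cL_1(u)+\cL_2(v)]$.

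\head{Proof:} First consider
\[
Y(v)=\{S_1,\cL_2(v)\}-[r_{12}(-v),S_1].
\]
It is twisted periodic in the second space, with at most simple poles in
$\Gamma$. Its residue at $0$ is $\{S_1,S_2\}+[P,S_1]=0$, so it is entire.
Also
\[
\tr_2Y(v)=\{S,\tr\cL(v)\}-[\tr_2r_{12}(-v),S]=0 .
\]
Hence $Y=0$ by Proposition 1.

Now fix $v\notin\Gamma$ and consider
\[
X(u)=\{\cL_1(u),\cL_2(v)\}-[r_{12}(u-v),\cL_1(u)+\cL_2(v)].
\]
It is twisted periodic in the first space, with at most simple poles in
$\Gamma$ and $v+\Gamma$. The residue at $u=0$ is $Y(v)=0$, and the residue at
$u=v$ is $-[P,\cL_1(v)+\cL_2(v)]=0$. So $X$ is entire. Finally,
\[
\tr_1X(u)=\{\tr\cL(u),\cL(v)\}-[\tr_1r_{12}(u-v),\cL(v)]=0 .
\]
Hence $X=0$ by Proposition 1.\done

\section{The theta functions and the $Z_n$-symmetric r-matrix}

We follow the notation of Ref.~\cite{HY}. For $a\in Z_n$ put
\begin{gather*}
\theta^{(a)}(u)=\sum_{m\in\mathbb Z+\frac12-\frac an}
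e^{\pi\ii[m^2n\tau+m(2u+1)]},\qquad
\sigma(u)=\sum_{m\in\mathbb Z+\frac12}e^{\pi\ii[m^2\tau+m(2u+1)]},\\
\xi(u)=\frac{\sigma'(u)}{\sigma(u)},\qquad
E(u,v)=\frac{\sigma(u+v)}{\sigma(u)\sigma(v)} .
\end{gather*}
The series give
\begin{equation}\label{per}
\begin{aligned}
\theta^{(a)}(u+1)&=-\omega^{-a}\theta^{(a)}(u),&\quad
\theta^{(a)}(u+\tau)&=e^{-\pi\ii(\tau+2u+1)/n}\,\theta^{(a-1)}(u),\\
\sigma(u+1)&=-\sigma(u),&
\sigma(u+\tau)&=e^{-\pi\ii(\tau+2u+1)}\,\sigma(u).
\end{aligned}
\end{equation}
The function $\sigma$ is Jacobi's odd theta function, whose zeros are simple
and form the lattice $\Gamma$. Since $\theta^{(0)}$ is the same function with
modulus $n\tau$, Eq.~\eqref{per} shows that the zeros of $\theta^{(a)}$ are
simple and form the set $a\tau+\mathbb Z+n\tau\mathbb Z$.

Let $\Theta$ be the space of entire functions with the multipliers of
$\sigma^n$:
\[
f(x+1)=(-1)^nf(x),\qquad f(x+\tau)=e^{-\pi\ii n(\tau+2x+1)}f(x).
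\]
By Eq.~\eqref{per}, $\Theta$ contains every product
$\prod_{k=1}^n\sigma(x-z_k)$ with $\sum z_k=0$, as well as the functions
\[
f_a(x)=\theta^{(a)}\Big(nx+\frac{n-1}{2}\Big),\qquad a\in Z_n .
\]
The $f_a$ form a basis of $\Theta$. Indeed, the first condition gives
$f=\sum c_me^{2\pi\ii mx}$ with $m\in\mathbb Z+\frac n2$, and the second fixes
the ratio of $c_{m+n}$ to $c_m$. So $\dim\Theta\le n$, while the $n$ functions
$f_a$ involve disjoint sets of frequencies. The coordinates of $f$ in this
basis are constant multiples of its Fourier coefficients. They are therefore
holomorphic in any parameter on which $f$ depends holomorphically.

The $Z_n$-symmetric r-matrix \cite[Eq.~(16)]{HY} is
\begin{equation}\label{r}
\begin{gathered}
r_{12}(u)=\sum_{i+j=l+k}r^{lk}_{ij}(u)\,e_{il}\otimes e_{jk},\\
r^{lk}_{ij}(u)=(1-\delta^l_i)\,
\frac{\theta'^{(0)}(0)\,\theta^{(i-j)}(u)}
{\theta^{(l-j)}(u)\,\theta^{(i-l)}(0)}
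+\delta^l_i\delta^k_j
\Big(\frac{\theta'^{(i-j)}(u)}{\theta^{(i-j)}(u)}-\xi(u)\Big).
\end{gathered}
\end{equation}
The first term is omitted when $l=i$. Ref.~\cite{HY} lists only the
components; in the tensor, the lower indices label the rows.

\head{Proposition 3.} The r-matrix \eqref{r} has the properties (r1)--(r3).

\head{Proof:} (r1) By Eq.~\eqref{per},
\[
r^{lk}_{ij}(u+1)=\omega^{l-i}r^{lk}_{ij}(u),\qquad
r^{lk}_{ij}(u+\tau)=r^{l-1,k}_{i-1,j}(u)
+2\pi\ii\Big(1-\frac1n\Big)\delta^l_i\delta^k_j .
\]
This is the claim for the first space. The claim for the second space follows
because $r_{12}$ commutes with $G\otimes G$ (as $i+j=l+k$) and with
$K\otimes K$ (as only differences of indices occur).

(r2) The poles come from the simple zeros of $\theta^{(a)}$ and $\sigma$,
which lie in $\Gamma$. At $u=0$ the first term of $r^{lk}_{ij}$ is singular
only for $l=j\ne i=k$, where its residue is $1$. The second term has residue
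$\delta^l_i\delta^k_j(\delta_{ij}-1)$. The total is $P-1\otimes1$.

(r3) The conditions $l=i$ and $k=j$ are equivalent, and $r^{ij}_{ij}$ depends
only on $i-j$.\done

\section{Review of the elliptic $A_{n-1}$ CM model}

The phase space has coordinates $p_j,q_j$ $(j=1,\dots,n)$, with
$q_{jk}=q_j-q_k\notin\Gamma$ for $j\ne k$, and
\[
\{p_j,q_k\}=\delta_{jk},\qquad \{p_j,p_k\}=\{q_j,q_k\}=0 .
\]
For a coupling constant $\gamma\in\mathbb C$, Krichever's Lax operator is
\begin{equation}\label{L}
L_{jk}(u)=p_j\delta_{jk}+(1-\delta_{jk})\sqrt\gamma\,E(u,q_{kj}).
\end{equation}
We write $\nu=\sqrt\gamma/\sigma'(0)$. Up to a function of $u$ alone,
$\tr L^2(u)$ is the Hamiltonian
$\sum_jp_j^2-\nu^2\sum_{j\ne k}\wp(q_{jk})$. We shall use the abbreviations
\begin{gather*}
\bar q=\frac1n\sum_kq_k,\qquad x_j=q_j-\bar q,\qquad
\Delta=\prod_{j<k}\sigma(q_{jk}),\\
D_j=\prod_{k\ne j}\sigma(q_{jk}),\qquad \xi_j=\sum_{k\ne j}\xi(q_{jk}).
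\end{gather*}
Thus $\sum x_j=0$. Since $\xi$ is odd, $d\ln\Delta=\sum_j\xi_j\,dx_j$.

\section{The transformed Lax operator and its r-matrix}

The gauge transformation of Hou and Yang \cite[Eqs.~(30), (31)]{HY} is
\begin{equation}\label{g}
\begin{gathered}
g_{aj}(u)=\frac{1}{D_j}\,
\theta^{(a)}\Big(u+nq_j-\sum_kq_k+\frac{n-1}2\Big)
=\frac{f_a(x_j+u/n)}{D_j},\\
\tL(u)=g(u)L(u)g^{-1}(u).
\end{gathered}
\end{equation}
Lemma 1 below shows that $g(u)$ is invertible for $u\notin\Gamma$.

\head{Proposition 4} (Hou and Yang). For every $n\ge2$ and every $\gamma$,
the identity
\begin{equation}\label{main}
\{\tL_1(u),\tL_2(v)\}=[r_{12}(u-v),\tL_1(u)+\tL_2(v)]
\end{equation}
holds on the whole phase space, for all $u,v,u-v\notin\Gamma$. Here $r_{12}$
is the nondynamical $Z_n$-symmetric r-matrix \eqref{r}.

\head{Proof:} By Proposition 3 it is enough to check that $\tL$ meets the
conditions of Proposition 2. The trace $\tr\tL=\sum p_j$ Poisson commutes
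with $\tL$, because $\tL$ depends on the positions only through their
differences. The periodicity and the poles are given by Lemma 2 of Appendix A,
and Eq.~\eqref{SS} is Lemma 3.\done

\section{Discussions}

The canonical structure enters the proof in an essential way only in Lemma 3,
where there is neither a spectral parameter nor an r-matrix. The $Z_n$-symmetric
r-matrix appears because it has the same periodicity as $\tL$.

The proof also recovers the known form of $\tL$ as the Lax operator of an
elliptic top \cite{LOZ}. By Eqs.~\eqref{S} and \eqref{two} below, $\tr S=0$.
Hence $\tr_2(r_{12}(u)S_2)$ is twisted periodic and traceless, with residue
$S$ at $0$. Proposition 1 then gives
\[
\tL(u)=\frac1n\sum_jp_j+\tr_2\big(r_{12}(u)S_2\big).
\]

\section*{Appendix}
\subsection*{Appendix A. The lemmas for Proposition 4}

Let $\one=(1,\dots,1)^T$. Since $\sum x_j=0$, the theta function vanishing at
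the particles lies in $\Theta$. Its expansion
\begin{equation}\label{F}
F(x)=\prod_{k=1}^n\sigma(x-x_k)=\sum_a\psi_af_a(x)
\end{equation}
defines a nonzero row vector $\psi=\psi(q)$. Note that
$F'(x_j)=\sigma'(0)D_j\ne0$.

\head{Lemma 1.} The matrix $g(u)$ is invertible for $u\notin\Gamma$. The
product $\sigma(u)g^{-1}(u)$ extends holomorphically to all $u$ and equals
$\one\psi$ at $u=0$. Moreover $g(0)\one=0$.

\head{Proof:} This is Lagrange interpolation. Define $B(u)$ by
\begin{equation}\label{B}
\sum_aB_{ja}(u)\,f_a(x+u/n)=\sigma(x-x_j+u)\prod_{k\ne j}\sigma(x-x_k).
\end{equation}
This is possible because, in the variable $y=x+u/n$, the right side is a
product $\prod\sigma(y-z_k)$ with $\sum z_k=0$. The matrix $B$ is holomorphic
in $u$ and $q$. At $x=x_k$ the right side equals $\sigma(u)D_k\delta_{jk}$, so
$B(u)g(u)=\sigma(u)\cdot1$. At $u=0$ it equals $F(x)$ for every $j$, so
$B(0)=\one\psi$. Finally, letting $u\to0$ in $g(u)B(u)=\sigma(u)\cdot1$ gives
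$g(0)\one\psi=0$, and $\psi\ne0$.\done

Define a linear functional $\ell$ on $\Theta$, and a column vector $\alpha$, by
\begin{equation}\label{ell}
\ell(f)=\sum_j\frac{(p_j-\nu\xi_j)f(x_j)+\nu f'(x_j)}{F'(x_j)},\qquad
\alpha_a=\ell(f_a).
\end{equation}

\head{Lemma 2.} The matrix $\tL(u)$ is twisted periodic, and holomorphic
except for at most simple poles at $u\in\Gamma$. Its residue at $0$ is
\begin{equation}\label{S}
S_{ab}=\alpha_a\psi_b-\nu\delta_{ab}.
\end{equation}

\head{Proof:} Put $W=\diag(e^{-2\pi\ii x_j})$. By Eq.~\eqref{per},
\begin{align*}
g(u+1)&=-G^{-1}g(u),& g(u+\tau)&=-e^{-\pi\ii(\tau+2u)/n}K^{-1}g(u)W,\\
L(u+1)&=L(u),& L(u+\tau)&=W^{-1}L(u)W .
\end{align*}
So $\tL$ is twisted periodic. By Lemma 1 it is holomorphic for
$u\notin\Gamma$, and it remains to examine $u=0$.

Since $\sigma$ is odd, $\sigma'(0)E(u,q)=u^{-1}+\xi(q)+O(u)$. Therefore
\[
L(u)+\frac\nu u=\frac\nu u\,\one\one^T+L^0+O(u),\qquad
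L^0_{jk}=p_j\delta_{jk}-\nu(1-\delta_{jk})\xi(q_{jk}).
\]
As $g(0)\one=0$, the matrix $N(u)=g(u)\big(L(u)+\nu/u\big)$ is regular at
$0$, and
\[
N(0)\one=g(0)L^0\one+n\nu\,g'(0)\one=\sigma'(0)\,\alpha .
\]
In the last step we used $(L^0\one)_j=p_j-\nu\xi_j$ and
$n\,g'_{aj}(0)=f'_a(x_j)/D_j$. By Lemma 1, $\tL(u)+\nu/u=N(u)g^{-1}(u)$ has
at most a simple pole at $0$, with residue
$N(0)\one\psi/\sigma'(0)=\alpha\psi$.\done

\head{Lemma 3.} The matrix $S$ satisfies Eq.~\eqref{SS}.

\head{Proof:} We first show that
\begin{equation}\label{two}
\sum_a\alpha_a\psi_a=n\nu,\qquad
\sum_a\alpha_a\,d\psi_a=-\sum_jp_j\,dx_j+\nu\,d\ln\Delta .
\end{equation}
The left sides are $\ell(F)$ and $\ell(dF)$, where $dF$ is the differential
of $F$ with respect to $q$ at fixed $x$. The first identity is immediate from
$F(x_j)=0$. For the second, start from
\[
dF(x)=-F(x)\sum_k\xi(x-x_k)\,dx_k
\]
and put $x=x_j+\epsilon$. Since
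$F(x_j+\epsilon)=F'(x_j)(\epsilon+\xi_j\epsilon^2)+O(\epsilon^3)$ and
$\xi(\epsilon)=\epsilon^{-1}+O(\epsilon)$, we get
\[
\frac{(dF)(x_j+\epsilon)}{F'(x_j)}
=-dx_j-\epsilon\sum_{k\ne j}\xi(q_{jk})(dx_j+dx_k)+O(\epsilon^2).
\]
The coefficients of $\epsilon$ sum to zero over $j$, because $\xi$ is odd.
Hence $\ell(dF)=-\sum_j(p_j-\nu\xi_j)\,dx_j$, which is the second identity.

Now regard $\nu$ as one more momentum, with a conjugate coordinate $t$. The
enlarged phase space has dimension $2n+2$ and canonical one-form
$\sum p_j\,dq_j+\nu\,dt$. Functions independent of $t$, such as the $S_{ab}$,
commute with $\nu$, and their brackets are the original ones at fixed $\nu$.
Choose a local branch of $\lambda=(e^t\Delta)^{-1/n}$ and put
\[
\Psi_a=\lambda\psi_a,\qquad \Pi_a=-\lambda^{-1}\alpha_a .
\]
By Eq.~\eqref{two},
\[
\sum_a\Pi_a\,d\Psi_a=-\sum_a\alpha_a\,d\psi_a-n\nu\,d\ln\lambda
=\sum_jp_j\,dx_j+\nu\,dt .
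\]
Since $q_j=x_j+\bar q$, this means that
\begin{equation}\label{can}
\sum_jp_j\,dq_j+\nu\,dt=\sum_a\Pi_a\,d\Psi_a+\Big(\sum_jp_j\Big)d\bar q .
\end{equation}
The exterior derivative of the left side is nondegenerate. So the $2n+2$
functions $\Pi_a$, $\Psi_a$, $\sum p_j$, $\bar q$ have independent
differentials, and by Eq.~\eqref{can} they are local canonical coordinates.
In particular
\[
\{\Pi_a,\Psi_b\}=\delta_{ab},\qquad \{\Pi_a,\Pi_b\}=\{\Psi_a,\Psi_b\}=0 .
\]
By Eq.~\eqref{S}, $\Pi_a\Psi_b=-S_{ab}-\nu\delta_{ab}$. Therefore
\[
\{S_{ab},S_{cd}\}=\{\Pi_a\Psi_b,\Pi_c\Psi_d\}
=\delta_{ad}\,\Pi_c\Psi_b-\delta_{bc}\,\Pi_a\Psi_d
=\delta_{bc}S_{ad}-\delta_{ad}S_{cb}.
\]
This proves the lemma and completes the proof of Proposition 4.\done

\end{document}
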